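# Causal Inference for Long-Run Contagion on Arbitrary Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when two waves of data from one social network suffice to estimate the effect of an intervention after contagion has run for an arbitrarily long time. Existing methods limit the number of rounds of transmission, the degrees, or the strength of interaction. For a binary outcome whose probability increases with a weighted count of adopting contacts, we show that the answer depends on one feature of individual behavior: the largest elasticity of that probability with respect to the count. If it is below one, a single estimator is consistent uniformly over all networks and all horizons, including networks with hubs and contagion far above the epidemic threshold. If it is one or more, no estimator is uniformly consistent, even at horizons of order $\log n$. Below the threshold we obtain uniformly valid confidence intervals and the local minimax rate for each network. When the summary measures are finite-valued, the estimator is $\sqrt n$-consistent, asymptotically normal and efficient on every network.

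## 1 Introduction

Peer effects matter for policy because they compound. An intervention changes the behavior of some people, who change the behavior of their friends, and in a small-world network the change can reach most of the population in a few rounds. A policymaker needs to know the outcome after this has happened. The data are usually a few survey waves on one network.

Ogburn, Sofrygin, Díaz and van der Laan (2024) developed semiparametric inference for such data. Their peer effects involve one round of transmission, and their theory requires the maximum degree to be $o(\sqrt n)$. They leave longitudinal interventions open, and they identify hubs and global changes to the network as obstacles.

Work that lets effects travel further restricts how far they go. Van der Laan (2014) takes bounded degrees and a fixed number of periods, Li and Liu (2026) assume a fixed radius of interference, and Leung (2022) assumes that interference decays with distance. Li and Wager (2022), whose dynamics are closest to ours, require a contraction: own persistence plus the maximum degree times the effect of one contact must be less than one. In the Markov random field framework of Tchetgen Tchetgen, Fulcher and Shpitser (2021), Bhattacharya and Sen (2024) prove consistency at high temperature. The last two conditions exclude contagion that is strong enough to sustain itself.

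We replace these restrictions with a condition that does not involve the network, and we show that it is necessary as well as sufficient (Theorem 1). The main step is that, under this condition, the longitudinal g-formula has first and second derivatives bounded independently of the network and the horizon (Theorem 2). Estimating a long-run effect then reduces to estimating a linear functional of a regression, which gives optimal inference (Theorems 3 and 4).

The condition has deterministic antecedents. Monotone sublinear maps have unique stable fixed points (Krasnosel'skii, 1964), and the contrast between concave adoption rules and tipping is familiar in mean-field models (Jackson and Yariv, 2005; López-Pintado, 2008; see also the simulations of Trencséni, 2026). For stochastic processes, Harris (1974) and Mossel and Roch (2010) showed that concavity or submodularity passes from local rules to global outcomes. We need neither concavity nor a mean-field approximation, whose error need not vanish when there are hubs or nodes of low degree.

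## 2 Background and setting

### 2.1 Motivating example

Suppose that obesity is recorded at two successive exams in a community with known ties, as in Christakis and Fowler (2007). The two exams are informative about the probability that a person is obese at the second exam, given covariates, treatment, and the earlier status of that person and their alters. We would like to predict prevalence after many periods of a sustained intervention. The obvious method is to fit this probability and simulate forward. But the same estimation error is then reused at every node in every period, and the network may amplify it. We ask when this amplification is bounded.

### 2.2 Networks and causal estimands

We allow $d$ types of tie. Exposure through type $k$ takes values in a set $\mathcal V_k$, which is $\{0,1,2,\dots\}$ for counts, $[0,1]$ for proportions, or $[0,\infty)$ for weighted counts. Put $\mathcal V=\prod_k\mathcal V_k$, ordered coordinatewise. A node's own past outcome can be one of the types.

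A *scenario* consists of the following:

- a number of nodes $N$, a horizon $T\ge1$, and initial outcomes $\mathbf y_0\in\{0,1\}^N$;
- labels $w_{it}$, which summarize the covariates and assigned treatments of node $i$ and its alters in period $t$;
- tie strengths $A_{ijt}\in\mathcal V$ with $\sum_jA_{ijt}\in\mathcal V$;
- a probability vector $\pi$ on the nodes, usually uniform.

The exposure of $i$ to an outcome vector $\mathbf y$ is $V_{it}(\mathbf y)=\sum_jA_{ijt}y_j$. The estimand is the expected potential outcome $E[\sum_i\pi_iY_{iT}]$ under the scenario. Ties may be directed, may vary over time, and may differ from the observed ties.

### 2.3 Inferential and asymptotic framework

We observe one period of transmission on a network of $n$ nodes. We condition on its ties, covariates, treatments and first-wave outcomes, so these may be arbitrarily dependent. As $n\to\infty$, the observed network and the scenario may change in any way that respects the assumptions below. Constants $c,C>0$ never depend on $n$ or on the scenario.

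## 3 Methods

### 3.1 Structural equation model

Outcomes are generated by

$$Y_{it}=I\{U_{it}\le p_{it}(\mathbf Y_{t-1})\},\qquad p_{it}(\mathbf y)=m\big(w_{it},V_{it}(\mathbf y)\big),\tag{1}$$

where the *response function* $m$ is unknown. We make three basic assumptions.

**(A1)** The errors $U_{it}$ are i.i.d. uniform on $[0,1]$ and independent of ties, labels and initial outcomes. The same $m$ governs the observed period and the scenario.

This is the direct transmission model of Ogburn et al., iterated in time. It rules out unmeasured confounding, including confounding by homophily.

Let $\sigma_k(v)$ be $\min(v,K_k)$ for counts, with a fixed integer $K_k\geq 1$. Let it be $v$ for proportions and $v/(1+v)$ for weighted counts. Labels range over a finite set times a unit cube. The summary $S=(w,\sigma_1(v_1),\dots,\sigma_d(v_d))$ then lies in a space $\mathcal S$ that is a finite set times $[0,1]^q$, for some $q\ge0$.

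Fix an integer $\beta\ge q+2$. Let $\mathcal H$ be the Sobolev space of functions on $\mathcal S$ with $\beta$ square-integrable derivatives on each cube. When $q=0$ it is the Euclidean space of all functions on $\mathcal S$. We also regard functions of $S$ as functions of $(w,v)$.

**(A2)** $\|m\|_{\mathcal H}\le B$ and $\varepsilon\le m\le1-\varepsilon$, for some $B<\infty$ and $\varepsilon>0$.

Write $(S_i,Y_i)$, $i\le n$, for the observed summaries and second-wave outcomes, and define

$$\langle f,g\rangle_n=\sum_{i=1}^nf(S_i)g(S_i)+\langle f,g\rangle_{\mathcal H}.$$

**(A3)** (Positivity.) $n\|f\|_{L^2}^2\le C_0\|f\|_n^2$ for all $f\in\mathcal H$.

For $q=0$, (A3) holds if each value of the summary is taken by a fixed fraction of the nodes. For $q>0$ and large $n$, it holds if each cube of side $h=n^{-1/(2\beta)}$ contains at least $cnh^q$ of the $S_i$. To see this, choose in each cell of a grid the point minimizing $|f|$, and apply the inequality $\|f\|_{L^2}^2\le C\{h^q\sum_{x\in X}f(x)^2+h^{2\beta}\|f\|_{\mathcal H}^2\}$, valid for sets $X$ of fill distance $O(h)$ (Arcangéli et al., 2007).

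The rates for estimating $m$ and its first derivatives at a point will be

$$r_0=n^{-1/2+q/(4\beta)},\qquad r_1=n^{1/(2\beta)}r_0 .$$

Since $\beta\ge q+2$, we have $r_0r_1\log n=o(n^{-1/2})$.

### 3.2 Identification and the threshold for estimability

Under (A1), the observed $Y_i$ are conditionally independent Bernoulli variables with means $m(S_i)$. The estimand is given by the g-formula

$$\psi(m)=\sum_{\mathbf y_1,\dots,\mathbf y_T}\Big(\sum_i\pi_iy_{iT}\Big)\prod_{t,i}p_{it}(\mathbf y_{t-1})^{y_{it}}\{1-p_{it}(\mathbf y_{t-1})\}^{1-y_{it}}.$$

This is a polynomial of degree up to $NT$ in values of $m$, so a good estimate of $m$ need not give a good estimate of $\psi(m)$. For a scalar real exposure, define the *maximal elasticity*

$$\rho(m)=\sup_{w,v}\frac{v\,\partial_vm(w,v)}{m(w,v)}.$$

**Theorem 1.** *Let $d=1$ and $\mathcal V=[0,\infty)$, and assume (A1) and (A3). Let $m_0\in\mathcal H$ take values in $(0,1)$ and be nondecreasing in $v$. Let $\mathcal U_\eta$ be the set of $m$ that are nondecreasing in $v$ and satisfy $\|m-m_0\|_{\mathcal H}\le\eta$.*

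*(a) If $\rho(m_0)<1$, there are $\eta,C>0$ such that, for all $m\in\mathcal U_\eta$ and large $n$, the estimator of Section 3.4 satisfies*

$$P_m\Big(|\hat\psi-\psi(m)|\le Cr_0\sqrt{\log n}\ \text{ for every scenario}\Big)\ge1-1/n .$$

*(b) If $\rho(m_0)\ge1$, then for every small $\eta>0$ there are $c>0$ and scenarios, with $N=n$, $T=O(\log n)$ and time-constant ties and labels, such that for large $n$ every estimator $\check\psi$ satisfies*

$$\sup_{m\in\mathcal U_\eta}P_m\big(|\check\psi-\psi(m)|\ge c\big)\ge c .$$

For example, the S-shaped response $m(v)=p+(p'-p)v^2/(1+v^2)$, with $0<p<p'<1$, has

$$\rho(m)=2\,\frac{\sqrt{p'}-\sqrt p}{\sqrt{p'}+\sqrt p}.$$

Its long-run effects are uniformly estimable exactly when $p'<9p$.

The value of $\rho(m)$ can be learned from the same two waves, because Lemma 5 gives uniformly consistent estimates of $m$ and its derivative.

### 3.3 Inelastic contagion

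The positive results extend to several types of tie. Sums over $k$ below omit coordinates with $v_k=0$.

**(A4)** (Inelasticity.) There are $\theta\in(0,1)$ and functions $g_k(w,v)\ge0$, defined for $v_k>0$ and nonincreasing in $v$, such that for all $w$ and all $u\le v$,

$$0\le m(w,v)-m(w,u)\le\sum_kg_k(w,v)(v_k-u_k),\qquad\sum_kg_k(w,v)v_k\le\theta\,m(w,v).$$

One may think of $g_kv_k/m$ as the share of an adoption that is attributed to contacts of type $k$.

**Proposition 1.** *Let $\varepsilon\le m\le1$, with $m$ nondecreasing in $v$. Each of the following implies (A4).*

*(a) The exposure is scalar and real, $m$ is continuously differentiable in $v$, and $\rho(m)\le\rho\in(0,1)$. One may take $\theta=(1-\varepsilon)/(1-\varepsilon^{1/\rho})$.*

*(b) The function $m$ is concave in each $v_k$, and its increments in $v_k$ are nonincreasing in the other coordinates. One may take $\theta=1-\varepsilon$.*

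*(c) There are finitely many labels, $m$ depends on one count capped at $K$, and $m(w,v)/v$ is strictly decreasing on $\{1,\dots,K\}$.*

Part (b) covers susceptible–infected–susceptible dynamics with spontaneous infection, such as

$$m=p'\{1-(1-p)\,r^{\min(v_1,1)}e^{-v_2}\},\qquad p,p',r\in(0,1).$$

Here $v_1$ is the node's own status. The transmission rates are the tie strengths in $v_2$, and they may be arbitrarily large.

For $u\le v$, put $D(u,v)=\sum_k(v_k-u_k)/v_k$. Define

$$\|f\|_0=\sup|f|,\qquad\|f\|_1=\|f\|_0+\sup_{w,\ u\le v,\ u\ne v}\frac{|f(w,v)-f(w,u)|}{D(u,v)}.$$

Let $\mathcal R$ be the set of functions $m$ with values in $[\varepsilon,1]$ that satisfy (A4) and

$$|m(w,v)-m(w,u)-m(w,u')+m(w,u+u'-v)|\le\kappa\,D(u,v)D(u',v)\tag{2}$$

whenever $u,u'\le v$ and $D(u,v),D(u',v)\le1/4$. This set is convex, as one sees by averaging the functions $g_k$. Let $\mathcal M$ be the model defined by (A2) and (A4). Lemma 1 shows that $\mathcal M\subset\mathcal R$ for a suitable $\kappa$.

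**Theorem 2.** *For every scenario and every $m\in\mathcal R$, the following hold.*

*(a) Changing $\mathbf y_0$ changes $\psi(m)$ by at most $\theta^T$.*

*(b) The derivative of $\psi$ at $m$ is integration against a positive measure $\nu_m$, and*

$$1\le\nu_m(1)\le\frac1{\varepsilon(1-\theta)}.$$

*(c) Let $m'\in\mathcal R$. Suppose that $m'-m$ and a function $\delta$ both have $\|\cdot\|_0\le e_0$ and $\|\cdot\|_1\le e_1$. Then*

$$|\psi(m')-\psi(m)-\nu_m(m'-m)|\le Ce_0e_1,\qquad|\nu_{m'}(\delta)-\nu_m(\delta)|\le Ce_0e_1,$$

*where $C$ depends only on $\varepsilon,\theta,\kappa$ and $d$.*

To first order, then, a long-run effect is a one-period effect in which $\nu_m$ takes the place of the intervention distribution of the summaries. The total mass $\nu_m(1)$ is a social multiplier.

### 3.4 Estimation

Given the constants $\varepsilon,\theta,B$, the estimator is computed in three steps. The first two do not depend on the scenario.

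1. Let $\hat m$ minimize $\sum_i\{Y_i-f(S_i)\}^2+\|f\|_{\mathcal H}^2$ over $f\in\mathcal H$.
2. Choose $\tilde m\in\mathcal M$ that comes within $1$ of minimizing $\|\hat m-f\|_0/r_0+\|\hat m-f\|_1/r_1$ over $f\in\mathcal M$.
3. Set $\hat\psi=\psi(\tilde m)+\nu_{\tilde m}(\hat m-\tilde m)$.

Define $\alpha\in\mathcal H$ by $\langle\alpha,f\rangle_n=\nu_m(f)$ for all $f\in\mathcal H$, and put

$$\omega=\|\alpha\|_n,\qquad\tau^2=\sum_i\alpha(S_i)^2m(S_i)\{1-m(S_i)\}.$$

Define $\hat\alpha$ and $\hat\tau$ in the same way from $\tilde m$. The normal equations for $\hat m$ give

$$\hat\psi=\psi(\tilde m)+\sum_i\hat\alpha(S_i)\{Y_i-\tilde m(S_i)\}-\langle\hat\alpha,\tilde m\rangle_{\mathcal H}.$$

This is an augmented weighting estimator, with $n\hat\alpha$ in the role of the density ratio $\bar h^*/\bar h$ of Ogburn et al.

### 3.5 Asymptotic normality and inference

**Theorem 3.** *Assume (A1)–(A4). Along any sequence of response functions in $\mathcal M$, observed networks and scenarios, the following hold.*

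*(a) For large $n$, with probability at least $1-1/n$, every scenario satisfies $|\hat\psi-\psi(m)|\le Cr_0\sqrt{\log n}$.*

*(b) We have $cn^{-1/2}\le\omega\le Cr_0$ and $\hat\psi-\psi(m)=O_P(\omega)$. If $\|\alpha\|_{\mathcal H}=o(\omega)$, then*

$$\{\hat\psi-\psi(m)\}/\hat\tau\xrightarrow{d}N(0,1).$$

*(c) The interval $\hat\psi\pm\{1.96\,\hat\tau+(B+1)\|\hat\alpha\|_{\mathcal H}\}$ has length $O_P(\omega)$ and asymptotic coverage at least $95\%$.*

*(d) If $q=0$, then $\tau\asymp\omega\asymp n^{-1/2}$ and $\|\alpha\|_{\mathcal H}=O(1/n)$. Asymptotic normality then holds with no further condition.*

The next result shows that $\omega$ is the right rate for each scenario, and that $\tau$ is the right constant in the normal case.

**Theorem 4.** *In the setting of Theorem 3, suppose that $\mathcal M$ contains an $\mathcal H$-ball of fixed radius about $m$.*

*(a) For large $n$, every estimator has error at least $c\omega$ with probability at least $c$ at some point of this ball.*

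*(b) If $\|\alpha\|_{\mathcal H}=o(\omega)$, then $\hat\psi$ is locally asymptotically minimax. Precisely, let $m_z=m+z\,m(1-m)\alpha/\tau$. Let $L\geq 0$ be a bounded continuous loss that is a nondecreasing function of the absolute error. Every estimator $\check\psi$ satisfies*

$$\sup_{J\subset\mathbb R\text{ finite}}\ \liminf_n\ \max_{z\in J}E_{m_z}L\Big(\frac{\check\psi-\psi(m_z)}\tau\Big)\ge E\,L\{N(0,1)\},$$

*and equality holds for $\hat\psi$.*

In the setting of Theorem 1(a), the ball condition holds for suitable constants whenever $m$ has a strictly positive derivative in $\sigma_1(v)$ throughout $\mathcal S$.

Once Theorem 2 is available, Theorems 3 and 4 follow the established theory of linear functionals and bias-aware intervals (K.-C. Li, 1982; Donoho, 1994; Armstrong and Kolesár, 2018). All proofs are in the Appendix.

## 4 Extensions

### 4.1 Stochastic interventions and contrasts

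A stochastic intervention draws the scenario at random, independently of the errors. Its estimand and derivative are averages of $\psi$ and $\nu_m$. Averaging preserves the bounds of Theorem 2(b,c), so Theorems 3 and 4 apply unchanged.

For a contrast of two scenarios, replace $\nu_m$ by the difference of the two measures. The same proofs apply provided that $\omega\ge cn^{-1/2}$, that is, provided the measures do not nearly cancel.

### 4.2 Equilibrium peer effects

With time-constant ties and labels and $m\in\mathcal M$, model (1) is a finite Markov chain with positive transition probabilities. By Theorem 2(a), its stationary mean is within $1/n$ of the estimand at horizon $T=\lceil\log n/\log(1/\theta)\rceil$. Theorems 3 and 4 therefore cover equilibrium effects.

### 4.3 Interventions on network structure, and hubs

The network in the scenario is unrestricted, so it may be a global rewiring of the observed one. Positivity is needed only for the local summaries.

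Hubs need no separate treatment. When $q=0$ they do not affect the rate. When $q>0$, an influential hub can place an atom of $\nu_m$ at its own covariate value. This can slow the rate $\omega$, but never beyond the pointwise rate $r_0$, and Theorem 4 shows that the loss is unavoidable.

## 5 Conclusion

For monotone contagion driven by a weighted count, long-run effects can be learned uniformly over networks from one period of transmission if and only if the maximal elasticity is below one. In that case the rate and variance are those of an explicit linear problem.

The results concern binary outcomes and a response function that is shared across nodes and periods. They require independent outcome errors, so they do not cover the latent outcome dependence that Ogburn et al. allow in one period. The converse is proved for one type of tie with unrestricted strengths. On a particular network an elastic response may still permit estimation, and for several types of tie we show only that (A4) is sufficient.

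# Appendix

## A Regularity conditions

We suppress the label $w$ when it is fixed.

**Proof of Proposition 1.**

(a) The elasticity bound makes $m(v)/v^\rho$ nonincreasing, and hence also $m(v)/v$. For $x\in[0,1]$,

$$1-\frac{m((1-x)v)}{m(v)}\le\min\{1-(1-x)^\rho,\ 1-\varepsilon\}\le\theta x .$$

The last step holds because $1-(1-x)^\rho$ is convex, vanishes at $0$, and reaches $1-\varepsilon$ at $x=1-\varepsilon^{1/\rho}$. Take $g(v)=\theta m(v)/v$.

(b) Take

$$g_k(v)=\frac{m(v_1,\dots,v_k,0,\dots,0)-m(v_1,\dots,v_{k-1},0,\dots,0)}{v_k}.$$

This is nonincreasing by hypothesis. We have $\sum_kg_k(v)v_k=m(v)-m(0)\le(1-\varepsilon)m(v)$. For $u\le v$ we also have $m(u)-m(0)\ge\sum_kg_k(v)u_k$. Subtracting gives (A4).

(c) For $0\le u<v\le K$, the ratio $v\{m(v)-m(u)\}/\{(v-u)m(v)\}$ is less than one, because $u\,m(v)<v\,m(u)$. Let $\theta\in(0,1)$ bound these finitely many ratios. For $v>K$ the ratio is zero if $u\ge K$, and otherwise is at most its value at $(u,K)$. Take $g(v)=\theta m(v)/v$. ∎

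We use three standard facts about $\mathcal H$ (Adams and Fournier, 2003, Chapters 4 and 5), all trivial when $q=0$. It embeds continuously in $C^2$. It satisfies $\|fg\|_{\mathcal H}\le C\|f\|_{\mathcal H}\|g\|_{\mathcal H}$. For derivatives of order $j=0,1$,

$$\|\partial^jf\|_\infty\le C\|f\|_{L^2}^{1-(j+q/2)/\beta}\|f\|_{\mathcal H}^{(j+q/2)/\beta}.$$

With (A3), the last fact gives

$$\|f\|_0\le Cr_0\|f\|_n,\qquad\|f\|_{C^1}\le Cr_1\|f\|_n.\tag{3}$$

**Lemma 1.** *For functions on $\mathcal S$, we have $\|f\|_1\le C\|f\|_{C^1}$, and (2) holds with $\kappa=C\|m\|_{C^2}$.*

*Proof.* For a real coordinate, $\sigma_k(v_k)-\sigma_k(u_k)\le(v_k-u_k)/v_k$. For a count, $\sigma_k(u_k)\ne\sigma_k(v_k)$ implies $(v_k-u_k)/v_k\ge1/K_k$. The first claim follows.

For (2), suppose first that some count has $v_k<2K_k$ and $u_k<v_k$. Then $D(u,v)\ge1/(2K_k)$. The left side of (2) is at most

$$\|m\|_1\{D(u',v)+D(u+u'-v,u)\}\le\tfrac73\|m\|_1D(u',v),$$

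which suffices. The case with $u'$ in place of $u$ is symmetric.

Otherwise the capped counts agree at all four points. The left side of (2) is then a double integral of second derivatives in the real coordinates, over points $z\ge v/2$. There the chain rule gives $|\partial_k\partial_lm(z)|\le C\|m\|_{C^2}/(v_kv_l)$, and (2) follows. ∎

## B Overview of the proof of Theorem 2

Looking forward in time, one changed outcome can cause many others, and this is why contraction arguments restrict the network. We instead condition on the whole trajectory and look backward. Each adoption attributes a total share of at most $\theta$ to earlier adopters, whatever the network (Lemma 2).

Inverse probability weighting along a chain of attributions then bounds the influence of each node by a number that does not depend on the state of the others. These bounds are summable (Lemma 3). Finally, two conditionally independent thinnings of one trajectory control the second derivative (Lemma 4).

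The linear bound in (A4) is related to the supporting prices of fractionally subadditive functions (Feige, 2009). The backward chains resemble the live-edge paths of Kempe, Kleinberg and Tardos (2003). The weighting in Lemma 3 is a form of the spine change of measure (Lyons, Pemantle and Peres, 1995).

## C Proof of Theorem 2

Fix a scenario and $m\in\mathcal R$, and write $F(\mathbf y)=\sum_i\pi_iy_i$. Let $H_t(\mathbf x)$ be the expectation of $F(\mathbf Y_T)$ when the process is started at time $t$ from independent Bernoulli$(x_j)$ variables. This function is multilinear. It satisfies $H_T=F$ and, for binary $\mathbf y$,

$$H_{t-1}(\mathbf y)=H_t(\mathbf p_t(\mathbf y)).\tag{4}$$

Define the attributions

$$a_{ijt}(\mathbf y)=\sum_{k:\ y_jA_{ijt,k}>0}A_{ijt,k}\,g_k\big(w_{it},V_{it}(\mathbf y)\big).$$

By (A4), for $\mathbf y'\le\mathbf y$,

$$0\le p_{it}(\mathbf y)-p_{it}(\mathbf y')\le\sum_ja_{ijt}(\mathbf y)(y_j-y_j'),\qquad\sum_ja_{ijt}(\mathbf y)\le\theta p_{it}(\mathbf y).\tag{5}$$

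Moreover, $a_{ijt}$ is nonincreasing on the set $\{\mathbf y:y_j=1\}$.

We now define a *thinning*. Let $\mathbf Y$ denote a whole trajectory under $m$. Let $f\ge0$ and $h\ge0$ satisfy $h\|f\|_0\le\varepsilon/4$. Start $\mathbf Y'$ at a state that is determined by, and lies below, the initial state of $\mathbf Y$. With new independent uniform variables $\xi_{it}$, set

$$Y'_{it}=Y_{it}\,I\{\xi_{it}\le p'_{it}/p_{it}\},$$

where $p_{it}=p_{it}(\mathbf Y_{t-1})$ and $p'_{it}=(m-hf)(w_{it},V_{it}(\mathbf Y'_{t-1}))$.

By monotonicity, $p'_{it}\le p_{it}$. Given the joint past, the $Y'_{it}$ are independent Bernoulli$(p'_{it})$ variables. Hence $\mathbf Y'$ has the law of the process under $m-hf$.

**Lemma 2 (Conditional contraction).** *Let $u_{it}=E[Y_{it}-Y'_{it}\mid\mathbf Y]$ and $\ell_{it}=E[1-p'_{it}/p_{it}\mid\mathbf Y]$. Then*

$$u_{it}=Y_{it}\ell_{it},\qquad\ell_{it}\le\frac{h\|f\|_0}\varepsilon+\sum_j\frac{a_{ijt}(\mathbf Y_{t-1})}{p_{it}}\,u_{j,t-1}.\tag{6}$$

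*If the two initial states agree, then $\ell_{it}\le\mu$ and $u_{it}\le\mu Y_{it}$, where $\mu=h\|f\|_0/\{\varepsilon(1-\theta)\}$.*

*Proof.* The identity holds because $\xi_{it}$ is independent of $(\mathbf Y,\mathbf Y'_{t-1})$. The inequality follows from the first part of (5) and $p_{it}\ge\varepsilon$. The last claim follows by induction, using the second part of (5) and $h\|f\|_0/\varepsilon+\theta\mu=\mu$. ∎

**Proof of Theorem 2(a).** Take $h=0$. Start $\mathbf Y$ from all ones and $\mathbf Y'$ from $\mathbf y_0$. Then (5) and (6) give $0\le u_{iT}\le\theta^T$. So the estimands for all initial states lie in one interval of length $\theta^T$. ∎

**Lemma 3 (A summable bound on influence).** *For each $\lambda\in(0,1]$ there are numbers $G_{jt}$ such that*

$$0\le\partial_jH_t(\mathbf x)\le G_{jt}\quad\text{for all }\mathbf x\in[\lambda,1]^N,\qquad\sum_jG_{jt}\le\theta^{T-t}/\lambda .$$

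*Proof.* Let $\Gamma_s$ be the random matrix with entries

$$\Gamma_s(i,j)=Y_{is}\,a_{ijs}(\mathbf Y_{s-1})/p_{is}(\mathbf Y_{s-1}).$$

By (5), its row sums are at most $\theta$. Let $R_j$ be the $j$th entry of $\pi^\top\Gamma_T\cdots\Gamma_{t+1}$. Then $\sum_jR_j\le\theta^{T-t}$ on every trajectory.

Start $\mathbf Y$ at time $t$ with $Y_{jt}=1$ and the other coordinates drawn from $\mathbf x$. Let $\mathbf Y'$ be its thinning with $h=0$, started from the same state except that $Y'_{jt}=0$. Multilinearity and iteration of (6) give

$$0\le\partial_jH_t(\mathbf x)=E[F(\mathbf Y_T)-F(\mathbf Y'_T)]\le G_j(\mathbf x):=E_{\mathbf x}[R_j\mid Y_{jt}=1].$$

Expand $R_j$ as a sum over paths $\gamma=(\gamma_t,\dots,\gamma_T)$ with $\gamma_t=j$. For each path, the product

$$\prod_{s>t}\frac{Y_{\gamma_ss}}{p_{\gamma_ss}(\mathbf Y_{s-1})}$$

is the likelihood ratio of the intervention that sets $Y_{\gamma_ss}=1$ for every $s>t$. Write $E^\gamma_{\mathbf x}$ for expectation under this intervention, with $Y_{jt}=1$. Then

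$$G_j(\mathbf x)=\sum_\gamma\pi_{\gamma_T}\,E^\gamma_{\mathbf x}\prod_{s>t}a_{\gamma_s\gamma_{s-1}s}(\mathbf Y_{s-1}).$$

Construct the intervened processes for all $\mathbf x$ from common uniform variables. Since $m$ is nondecreasing, the trajectory is nondecreasing in $\mathbf x$. Each factor in the product is evaluated at a state with $y_{\gamma_{s-1}}=1$, where it is nonnegative and nonincreasing. Therefore $G_j$ is nonincreasing in $\mathbf x$.

Put $G_{jt}=G_j(\lambda\mathbf 1)$. Then

$$\lambda\sum_jG_{jt}=E_{\lambda\mathbf 1}\sum_jY_{jt}R_j\le\theta^{T-t}.\qquad∎$$

**Proof of Theorem 2(b).** The product rule, applied to the polynomial $\psi$, gives

$$\nu_m(\delta)=\sum_{t=1}^T\sum_iE\Big[\delta\big(w_{it},V_{it}(\mathbf Y_{t-1})\big)\,\partial_iH_t\big(\mathbf p_t(\mathbf Y_{t-1})\big)\Big].$$

Lemma 3 with $\lambda=\varepsilon$ gives positivity and the upper bound. The term $t=T$ has mass $\sum_i\pi_i=1$. ∎

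Let $Q_m$ be the symmetric bilinear form given by the second derivative of $\psi$ at $m$.

**Lemma 4 (Second derivative).** *For $m\in\mathcal R$ and any $\delta$ with $\|\delta\|_1<\infty$,*

$$|Q_m(\delta,\delta)|\le C\|\delta\|_0\|\delta\|_1,$$

*where $C$ depends only on $\varepsilon,\theta,\kappa$ and $d$.*

*Proof.* We first treat a function $f\ge0$.

*Step 1: two thinnings.* Let $\mathbf Y^0$ be the process under $m$. Let $\mathbf Y^1$ and $\mathbf Y^2$ be thinnings of it with response $m-hf$, built from independent variables $\xi^1$ and $\xi^2$. All three start at $\mathbf y_0$. Given $\mathbf Y^0$, the two thinnings are independent. Define, coordinatewise,

$$Y^3=Y^1Y^2,\qquad Z=(Y^0-Y^1)(Y^0-Y^2)=Y^0-Y^1-Y^2+Y^3 .$$

Lemma 2 gives $E[Z_{it}\mid\mathbf Y^0]\le\mu^2Y^0_{it}$. Since $F$ is linear,

$$|\psi(m)-2\psi(m-hf)+EF(\mathbf Y^3_T)|\le\mu^2.\tag{7}$$

It remains to compare $\mathbf Y^3$ with the process under $m-2hf$.

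*Step 2: the error in one transition.* Fix $i,t$ and suppress these indices. Write $v^l=V_{it}(\mathbf Y^l_{t-1})$ for $l=0,1,2,3$. Put

$$p^0=m(v^0),\qquad p^l=(m-hf)(v^l)\quad(l=1,2),\qquad\bar p=(m-2hf)(v^3).$$

Given the joint past, the coordinates of $\mathbf Y^3_t$ are independent, and the $i$th has mean $p^3=p^1p^2/p^0$. Direct expansion gives

$$p^3-\bar p=\frac{(p^0-p^1)(p^0-p^2)}{p^0}-h\{f(v^1)+f(v^2)-2f(v^3)\}-M,\tag{8}$$

where $M=m(v^0)-m(v^1)-m(v^2)+m(v^3)$. By Lemma 2 and conditional independence, the first term has expectation at most $\mu^2$.

Given $(\mathbf Y^0,\mathbf Y^1)$, each adopter in $\mathbf Y^0$ is absent from $\mathbf Y^2$ with probability at most $\mu$. Exposures are linear in outcomes, so

$$E[D(v^2,v^0)\mid\mathbf Y^0,\mathbf Y^1]\le d\mu,\qquad E[D(v^3,v^1)\mid\mathbf Y^0,\mathbf Y^1]\le d\mu.\tag{9}$$

The same holds with $1$ and $2$ exchanged. The second term of (8) therefore has mean absolute value at most $2dh\mu\|f\|_1$.

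To bound $M$, note that (A4) implies $0\le m(v)-m(u)\le D(u,v)$ for $u\le v$. Write $D_l=D(v^l,v^0)$. We consider three events.

- The event $\{D_1>1/4\}$ is determined by $(\mathbf Y^0,\mathbf Y^1)$ and has probability at most $4d\mu$. Since $|M|\le D(v^2,v^0)+D(v^3,v^1)$, (9) shows that it contributes at most $8d^2\mu^2$ to $E|M|$.
- The event $\{D_2>1/4\}$ contributes at most the same amount.
- On the remaining event, put $v'=v^1+v^2-v^0$. Then $v^0/2\le v'\le v^3$, and $v^3-v'=\zeta:=V_{it}(\mathbf Z_{t-1})$. By (2),
$$|M|\le\kappa D_1D_2+D(v',v^3)\le\kappa D_1D_2+2\sum_{k:\,v_k^0>0}\zeta_k/v^0_k .$$
The right side has expectation at most $\kappa d^2\mu^2+2d\mu^2$.

Combining these bounds, for every $i$ and $t$,

$$E|p^3_{it}-\bar p_{it}|\le(\kappa+19)d^2\mu^2+2dh\mu\|f\|_1\le Ch^2\|f\|_0\|f\|_1.\tag{10}$$

*Step 3: summing the errors.* Let $H^h_t$ be the function $H_t$ for the response $m-2hf$. Telescoping with (4) gives

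$$EF(\mathbf Y^3_T)-\psi(m-2hf)=\sum_{t=1}^TE\big[H^h_t(\mathbf p^3_t)-H^h_t(\bar{\mathbf p}_t)\big].$$

Both arguments lie in $[\lambda,1]^N$ with $\lambda=\varepsilon^2/4$. With the scenario and $f$ fixed, $\partial_iH^h_t\to\partial_iH_t$ uniformly on $[0,1]^N$ as $h\to0$, because these are polynomials in $(\mathbf x,h)$. The bounds $G_{it}$ of Lemma 3 are not random, so (10) gives

$$|EF(\mathbf Y^3_T)-\psi(m-2hf)|\le\sum_{t,i}\{G_{it}+o(1)\}\,E|p^3_{it}-\bar p_{it}|\le Ch^2\|f\|_0\|f\|_1+o(h^2).$$

Combine this with (7), divide by $h^2$, and let $h\to0$. The term $o(h^2)$, which may depend on the scenario, disappears. We obtain $|Q_m(f,f)|\le C\|f\|_0\|f\|_1$.

*Step 4: signed directions.* Let $k$ be the constant function $\|\delta\|_0$, and put $f=\delta+k\ge0$. Then

$$Q_m(\delta,\delta)=2Q_m(f,f)+2Q_m(k,k)-Q_m(f+k,f+k).$$

Each function on the right is nonnegative, with norms at most three times those of $\delta$. ∎

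**Proof of Theorem 2(c).** The segment from $m$ to $m'$ lies in $\mathcal R$. At each of its points, Lemma 4 and polarization bound both $|Q(m'-m,m'-m)|$ and $|Q(m'-m,\delta)|$ by $Ce_0e_1$. Integrate along the segment. ∎

## D Proofs of Theorems 3 and 4

Let $\ell=\langle\alpha_\ell,\cdot\rangle_n$ be a continuous linear functional on $\mathcal H$. The normal equations state that $\langle\hat m,f\rangle_n=\sum_iY_if(S_i)$ for all $f$. Taking $f=\alpha_\ell$ gives

$$\ell(\hat m-m)=\sum_i\alpha_\ell(S_i)\{Y_i-m(S_i)\}-\langle\alpha_\ell,m\rangle_{\mathcal H}.\tag{11}$$

**Lemma 5.** *Under (A1)–(A3), for large $n$ and with probability at least $1-1/n$,*

$$\|\hat m-m\|_0\le Cr_0\sqrt{\log n},\qquad\|\hat m-m\|_{C^1}\le Cr_1\sqrt{\log n}.$$

*Proof.* Let $\ell$ evaluate a derivative of order $j\in\{0,1\}$ at a point. By (3), $\|\alpha_\ell\|_n\le Cr_j$. By (11) and Hoeffding's inequality,

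$$P\{|\ell(\hat m-m)|>Cr_j(B+x)\}\le2e^{-2x^2}.$$

Take $x=C\sqrt{\log n}$ and a union bound over a grid of mesh $1/n$, which has $O(n^q)$ points.

Comparing $\hat m$ with $f=0$ in its definition gives $\|\hat m\|_{\mathcal H}^2\le n$. Since $\mathcal H\subset C^2$, the function $\hat m-m$ and its first derivatives are $C\sqrt n$-Lipschitz. Passing from the grid to all of $\mathcal S$ therefore costs $Cn^{-1/2}\le Cr_j$. ∎

**Proof of Theorem 3.** Work on the event of Lemma 5. Because $m\in\mathcal M$, the choice of $\tilde m$ and Lemma 1 give

$$\|\tilde m-m\|_j+\|\hat m-\tilde m\|_j\le Cr_j\sqrt{\log n},\qquad j=0,1.$$

We have the identity

$$\hat\psi-\psi(m)-\nu_m(\hat m-m)=\{\psi(\tilde m)-\psi(m)-\nu_m(\tilde m-m)\}+(\nu_{\tilde m}-\nu_m)(\hat m-\tilde m).$$

By Theorem 2(c), the right side is at most $Cr_0r_1\log n=o(n^{-1/2})$ in absolute value, for all scenarios at once. Together with Theorem 2(b), this proves (a).

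Next, $\omega=\sup\{\nu_m(f):\|f\|_n\le1\}$. Theorem 2(b) and (3) give $\omega\le Cr_0$. Taking $f$ constant gives $\omega\ge cn^{-1/2}$. By (11),

$$\hat\psi-\psi(m)=X_n-\langle\alpha,m\rangle_{\mathcal H}+o_P(\omega),\qquad X_n=\sum_i\alpha(S_i)\{Y_i-m(S_i)\}.\tag{12}$$

Here $X_n$ has variance $\tau^2\le\omega^2$, and $|\langle\alpha,m\rangle_{\mathcal H}|\le B\|\alpha\|_{\mathcal H}\le B\omega$. So the error is $O_P(\omega)$.

Theorem 2(c), (3) and Lemma 1 also give

$$\|\hat\alpha-\alpha\|_n=\sup_{\|f\|_n\le1}|(\nu_{\tilde m}-\nu_m)(f)|\le Cr_0r_1\log n=o(\omega).$$

Since $\|\tilde m-m\|_0\to0$, it follows that $\hat\tau=\tau+o_P(\omega)$ and $\|\hat\alpha\|_{\mathcal H}=\|\alpha\|_{\mathcal H}+o_P(\omega)$.

Every subsequence has a further subsequence along which $\tau/\omega\to t_*$ and $\|\alpha\|_{\mathcal H}/\omega\to b_*$. These limits are not both zero, because

$$\omega^2\le\frac{\tau^2}{\varepsilon(1-\varepsilon)}+\|\alpha\|_{\mathcal H}^2 .$$

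By (3), $\max_i|\alpha(S_i)|/\omega\le Cr_0\to0$. Lindeberg's theorem gives $X_n/\omega\xrightarrow{d}N(0,t_*^2)$, where the limit may be degenerate. If $b_*=0$, then $t_*>0$, and (12) completes the proof of (b).

In general, $|\hat\psi-\psi(m)|/\omega\le|X_n|/\omega+Bb_*+o_P(1)$. The half-length of the interval, divided by $\omega$, tends to $1.96t_*+(B+1)b_*$. The limiting coverage is thus at least

$$P\{|N(0,t_*^2)|<1.96t_*+b_*\}\ge0.95,$$

which proves (c).

Finally, let $q=0$, and let $n_s$ be the number of nodes with $S_i=s$. Then $\alpha(s)=\nu_m(\{s\})/(n_s+1)$, and (A3) gives $n_s+1\ge n/C_0$. Hence $\|\alpha\|_{\mathcal H}=O(1/n)$. Since $r_0=n^{-1/2}$, (d) follows. ∎

The lower bounds use the two-point inequality (Tsybakov, 2009, Theorem 2.2). If two laws have Kullback–Leibler divergence at most $k$ and their estimands differ by at least $2x$, then under one of them any estimator has error at least $x$ with probability at least $e^{-k}/4$. For two responses $m,m'$ with values in $[\varepsilon,1-\varepsilon]$, the divergence between the laws of the observed data is at most

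$$\frac1{\varepsilon(1-\varepsilon)}\sum_i\{m'(S_i)-m(S_i)\}^2.\tag{13}$$

**Proof of Theorem 4.**

(a) Let $\eta$ be the radius of the ball, and put $\delta=\eta\alpha/\omega$. Then $\|\delta\|_n=\eta$, so $m+\delta$ lies in the ball and (13) is bounded. By Theorem 2(c) and (3),

$$\psi(m+\delta)-\psi(m)=\eta\omega+O(r_0r_1)=\eta\omega\{1+o(1)\}.$$

Apply the two-point inequality.

(b) Here $\tau\asymp\omega$. Put $\delta=m(1-m)\alpha/\tau$. Then $\|\delta\|_n=O(1)$ and $\|\delta\|_{\mathcal H}\le C\|\alpha\|_{\mathcal H}/\tau\to0$. So for each fixed $z$, $m_z=m+z\delta$ is eventually in $\mathcal M$. Moreover,

$$\sum_i\frac{\delta(S_i)^2}{m(S_i)\{1-m(S_i)\}}=1,\qquad\|\delta\|_0\to0.$$

Expanding the Bernoulli log likelihood ratio of $m_z$ to $m$ therefore gives $zX_n/\tau-z^2/2+o_P(1)$. The family is locally asymptotically normal with unit information.

Also $\nu_m(\delta)=\langle\alpha,\delta\rangle_n=\tau+\langle\alpha,\delta\rangle_{\mathcal H}=\tau\{1+o(1)\}$. By Theorem 2(c), $\{\psi(m_z)-\psi(m)\}/\tau\to z$. For a locally asymptotically normal family with unit information and a parameter with this expansion, the Hájek–Le Cam minimax theorem is exactly the stated inequality (van der Vaart and Wellner, 1996, Theorem 3.11.5).

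By Theorem 2(c), the function $\alpha$ associated with $m_z$ differs from that associated with $m$ by $O(r_0r_1)=o(\omega)$ in $\|\cdot\|_n$. Theorem 3(b) thus applies under $m_z$, with the same $\tau$ to first order. This gives equality for $\hat\psi$. ∎

## E Proof of Theorem 1

In the coordinate $\sigma=v/(1+v)$ we have $v\,\partial_vm=\sigma(1-\sigma)\,\partial_\sigma m$. Since $\mathcal H\subset C^1$, the function $\rho$ is continuous at $m_0$. If $\rho(m_0)>0$, the supremum is attained at some $(w,v_0)$ with $0<v_0<\infty$.

**(a)** For small $\eta$, Proposition 1(a) gives $\mathcal U_\eta\subset\mathcal M$ for suitable $\varepsilon,\theta,B$. Apply Theorem 3(a).

**(b)** Subtract a small positive constant from $m_0$. This gives $m_1\in\mathcal U_{\eta/2}$, with values in $(0,1)$ and with elasticity strictly greater than one at $(w,v_0)$. Put

$$x_*=m_1(w,v_0),\qquad\phi(x)=m_1(w,v_0x/x_*).$$

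Then $\phi$ is nondecreasing, $\phi(x_*)=x_*$, and $\phi'(x_*)>1$. Choose $\gamma\in(0,1/2]$ and $\zeta>0$ such that $[x_*-\zeta,x_*+\zeta]\subset(0,1)$ and $\phi'\ge1+2\gamma$ on this interval.

Take $n$ nodes, all with label $w$. Let $A_{ijt}=v_0/(nx_*)$ for all $i,j,t$, let $\pi$ be uniform, and start with $\lfloor nx_*\rfloor$ adopters. Let $\Delta=\Lambda/\sqrt n$, where the constant $\Lambda$ is chosen below. For large $n$, both responses $m_\pm=m_1\pm2\Delta$ lie in $\mathcal U_\eta$. Under $m_\pm$, the fraction of adopters satisfies

$$\bar Y_t=\phi(\bar Y_{t-1})\pm2\Delta+\chi_t,\qquad E\chi_t^2\le\frac1{4n}.$$

Put $\Delta_t=\min\{\zeta,(1+\gamma)^{t-1}\Delta\}$. Let $T$ be the first $t$ with $\Delta_t=\zeta$, so that $T=O(\log n)$. Consider the event that

$$|\chi_1|\le\gamma\Delta\quad\text{and}\quad|\chi_{t+1}|\le\gamma\Delta_t\ \text{ for }1\le t<T.$$

By Chebyshev's inequality and a geometric sum, it fails with probability at most $C_\gamma/\Lambda^2$. Choose $\Lambda$ so that this is at most $\zeta/2$.

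On this event, under $m_+$ and for large $n$,

$$\bar Y_1\ge x_*-O(1/n)+(2-\gamma)\Delta\ge x_*+\Delta_1 .$$

If $\bar Y_t\ge x_*+\Delta_t$ with $t<T$, then monotonicity of $\phi$ gives

$$\bar Y_{t+1}\ge x_*+(1+2\gamma)\Delta_t-\gamma\Delta_t\ge x_*+\Delta_{t+1}.$$

Hence $\bar Y_T\ge x_*+\zeta$ on the event, and $\psi(m_+)\ge x_*+\zeta/2$. The symmetric argument gives $\psi(m_-)\le x_*-\zeta/2$.

The two estimands differ by at least $\zeta$, while by (13) the laws of the observed data have divergence $O(\Lambda^2)$. The two-point inequality completes the proof. ∎

## References

Adams, R. A. and Fournier, J. J. F. (2003). *Sobolev Spaces*, 2nd ed. Academic Press.

Arcangéli, R., López de Silanes, M. C. and Torrens, J. J. (2007). An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. *Numerische Mathematik* 107.

Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86.

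Bhattacharya, S. and Sen, S. (2024). Causal effect estimation under network interference with mean-field methods. arXiv:2407.19613.

Christakis, N. A. and Fowler, J. H. (2007). The spread of obesity in a large social network over 32 years. *New England Journal of Medicine* 357.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Feige, U. (2009). On maximizing welfare when utility functions are subadditive. *SIAM Journal on Computing* 39.

Harris, T. E. (1974). Contact interactions on a lattice. *Annals of Probability* 2.

Jackson, M. O. and Yariv, L. (2005). Diffusion on social networks. *Économie Publique* 16.

Kempe, D., Kleinberg, J. and Tardos, É. (2003). Maximizing the spread of influence through a social network. *Proceedings of KDD*.

Krasnosel'skii, M. A. (1964). *Positive Solutions of Operator Equations*. Noordhoff.

Leung, M. P. (2022). Causal inference under approximate neighborhood interference. *Econometrica* 90.

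Li, K.-C. (1982). Minimaxity of the method of regularization on stochastic processes. *Annals of Statistics* 10.

Li, L. and Liu, W. (2026). Localized doubly robust estimation and inference for longitudinal causal effects under network interference. arXiv:2612.07015.

Li, S. and Wager, S. (2022). Network interference in micro-randomized trials. arXiv:2202.05356.

López-Pintado, D. (2008). Diffusion in complex social networks. *Games and Economic Behavior* 62.

Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Annals of Probability* 23.

Mossel, E. and Roch, S. (2010). Submodularity of influence in social networks: from local to global. *SIAM Journal on Computing* 39.

Ogburn, E. L., Sofrygin, O., Díaz, I. and van der Laan, M. J. (2024). Causal inference for social network data. *Journal of the American Statistical Association* 119. arXiv:1705.08527.

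Tchetgen Tchetgen, E. J., Fulcher, I. R. and Shpitser, I. (2021). Auto-g-computation of causal effects on a network. *Journal of the American Statistical Association* 116.

Trencséni, M. (2026). Network effects in randomized experiments: simulations at scale. arXiv:2611.37800.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

van der Laan, M. J. (2014). Causal inference for a population of causally connected units. *Journal of Causal Inference* 2.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
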